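\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title{Lipschitz Null-Homotopies between Ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth asked whether a null-homotopic $L$-Lipschitz map from an
$m$-dimensional ellipse to an $n$-dimensional one can be contracted through
maps whose Lipschitz constants are bounded in terms of $m$, $n$ and $L$
alone. We prove that this is so if and only if $m<n$ or $n=1$. In the other
dimensions we find the optimal bound in terms of the elongation of the
target. The obstruction is the bordism class of a framed link. We also
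determine, up to a constant factor, the least Lipschitz constant in every
homotopy class of maps from an ellipse to a simply connected wedge of spheres.

\vskip 4pt\noindent
{\bf Keywords:} ellipses, Lipschitz homotopies, framed links, Whitehead
products.

\vskip 4pt\noindent
{\bf AMS Classification:} primary 53C23; secondary 55Q15, 55Q20, 55P62.
\end{abstract}

\maketitle

\section{introduction}

Let $E\subset\R^{m+1}$ be the ellipse $\sum (x_i/R_i)^2=1$ with axes
$R_0\le\cdots\le R_m$, and let $F\subset\R^{n+1}$ be an ellipse with axes
$S_0\le\cdots\le S_n$, where $m,n\ge1$. Both carry their path metrics. A
$K$-homotopy is a continuous homotopy $f_t$ in which every $f_t$ is
$K$-Lipschitz. We denote by $K_m(F)$ the infimum of the numbers $K\ge 1$ with
the following property: for every $m$-dimensional ellipse $E$ and every $L$,
each null-homotopic $L$-Lipschitz map $E\to F$ is $KL$-homotopic to a
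constant. The unit sphere is written $\Sp^n$. The letters $C$ and $c$ stand
for positive constants which depend on the dimensions but never on the axes.

Guth [Gu 3] asked whether a null-homotopic $L$-Lipschitz map $E\to F$ is
always $L'$-homotopic to a constant, with $L'=L'(m,n,L)$ independent of $E$
and $F$; see also [Ma, \S5]. Since $E$ can be rescaled, this asks whether
$K_m(F)$ is bounded as a function of $F$. Our main result answers the question
for all $m$ and $n$.

\smallskip
(a) If $m<n$ or $n=1$, then $K_m(F)\le C$.

(b) If $m\ge n\ge2$, then $K_m(F)\le CS_n/S_1$, and for every $\lambda\ge1$
there is an $F$ with $S_n/S_1=\lambda$ and $K_m(F)\ge c\lambda$.
\smallskip

For fixed round spheres the subject is well understood. Null-homotopies through
$CL$-Lipschitz maps were found by Chambers, Dotterrer, Manin and Weinberger
[CDMW] and, in the dimensions where the Hopf invariant intervenes, by
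Chambers, Manin and Weinberger [CMW]. Berdnikov [Be] and Berdnikov and Manin
[Be,Ma] obtained linear bounds in the time direction as well. Manin [Ma] gave
a partial answer to Guth's question: if $F$ is fixed and $L$ exceeds a
threshold depending on $E$, one can take $L'=C(F,m,n)L$ or $C(F,m,n)L^2$,
according to the dimensions. He left the dependence on $F$ open.

An older problem about ellipses is to find the homotopy classes which contain
an $L$-Lipschitz map. Gromov [Gr] bounded rational homotopy invariants by means
of isoperimetric constants. For maps from an ellipse to a wedge of spheres,
Guth showed that this bound is sharp for Whitehead products of weight two
[Gu 1]. He showed that it is not always sharp in weight three, and found the
sharp bound there [Gu 2]. We treat all weights and all homotopy classes.

In \S2 we compare an ellipse with a doubled box. In \S3 we attach a framed link
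to a map of small Lipschitz constant and deduce the lower bound in (b).
Statement (a) and the upper bound in (b) are proved in \S4. Maps to a wedge of
spheres are the subject of \S5, which uses only \S2.

\section{the doubled box}

From now on $E$ is regarded as $\Sp^m$ with the metric $\sum R_i^2dx_i^2$, and
likewise $F$. Let $\Pi(E)$ be the box $[0,\pi]^m$ with the metric
$\sum_{i=1}^mR_i^2d\theta_i^2$. Let $\hat E$ consist of two sheets, each a copy
of $\Pi(E)$, glued along the boundary. We say that the coordinates $x_i$ and
$\theta_i$ have size $R_i$.

A continuous map between such spaces is called {\it triangular} if the source
has a finite closed cover, on each member of which every target coordinate is a
$C$-Lipschitz function of the source coordinates of equal or greater size.
Comparing the speed of a path with that of its image, we see that a triangular
map is $C$-Lipschitz.

The doubled box is Guth's model for an ellipse [Gu 1]. We need the following
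form of the comparison.

\begin{Lemma}\label{box}
There are $C$-Lipschitz maps $p:E\to\hat E$ and $q:\hat E\to E$ such that $pq$
and $qp$ are $C$-homotopic to the identity maps.
\end{Lemma}

\begin{proof}
Define $q$ by spherical coordinates,
$$ x_i=\cos\theta_i\prod_{l>i}\sin\theta_l\quad(1\le i\le m),\qquad
   x_0=\pm\prod_{l\ge1}\sin\theta_l, $$
the sign being that of the sheet. The angle $\theta_i$ affects only
$x_0,\dots,x_i$, so
\begin{equation}\label{speed}
   |\partial q/\partial\theta_i|\le R_i .
\end{equation}
Let $\nu:[0,\pi]\to[0,\pi]$ be $0$ on $[0,\pi/3]$, $\pi$ on $[2\pi/3,\pi]$, and
affine in between. Let $\chi:[0,\pi]\to[0,1]$ be piecewise affine, $1$ on
$[\pi/3,2\pi/3]$ and $0$ outside $[\pi/6,5\pi/6]$. For $x\in E$ with angles
$\theta_i$ let $p(x)$ have the coordinates
$$ p_i=\nu(\theta_i)\prod_{l>i}\chi(\theta_l), $$
on the sheet given by the sign of $x_0$. If $\theta_i$ is not determined by $x$,
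then $p_i=0$. If some angle lies outside $[\pi/3,2\pi/3]$, as happens when
$x_0=0$, and $l$ is the largest index of such an angle, then
$p_l=\nu(\theta_l)\in\{0,\pi\}$. So $p$ is well defined and continuous. On the
set where $\theta_l\in[\pi/6,5\pi/6]$ for all $l>i$, these angles and
$\cos\theta_i$ are $C$-Lipschitz functions of $x_i,\dots,x_m$, and elsewhere
$p_i=0$. Hence $p$ is triangular.

Join $\theta$ linearly to $(\nu(\theta_i))_i$, and this linearly to $(p_i)_i$.
By the remark on $p_l$, all stages preserve the boundary of the box. They are
triangular, and they lead from the identity to $pq$.

The map $qp$ replaces every $\theta_i$ by $\nu(\theta_i)$. We make these
replacements for $i=m,\dots,1$ in turn, through
$\theta_i^t=(1-t)\theta_i+t\nu(\theta_i)$. Put $r=\prod_{l>i}\sin\theta_l$ and
$r'=\prod_{l>i}\sin\nu(\theta_l)$. During step $i$ the coordinates of index
$>i$ are those of $qp$, and the others are
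$$ r'\cos\theta_i^t\qquad\text{and}\qquad
   x_l\,\frac{r'}{r}\,\frac{\sin\theta_i^t}{\sin\theta_i}\quad(l<i). $$
Now $r'=0$ unless $\theta_l\in[\pi/3,2\pi/3]$ for all $l>i$. Moreover
$\cos\theta_i^t$ and $\sin\theta_i^t/\sin\theta_i$ are $C$-Lipschitz functions of
$\cos\theta_i$, uniformly in $t$, because near $0$ and $\pi$ they are smooth
even functions of $\theta_i$ and of $\pi-\theta_i$. So all stages are triangular.
\end{proof}

By composing with these maps we see that $K_m(F)$ changes by a bounded factor if
both ellipses in its definition are replaced by their doubled boxes. In
particular, up to such a factor it does not depend on $S_0$.

\section{the fibre link}

Let $1\le j<n\le m$ and $d=m-j$. Write the points of $E$ and $F$ as
$$ (x,y)\in\R^{j+1}\times\R^{d},\qquad (v,u)\in\R^{j+1}\times\R^{n-j}. $$
The fibre of $E$ over a point $y$ of the unit ball $B\subset\R^d$ is the image of
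$$ e_y:\Sp^j\to E,\qquad e_y(\xi)=(\sqrt{1-|y|^2}\,\xi,\ y). $$
Fix $\xi_0=(1,0,\dots,0)$ and put $\sigma(y)=e_y(\xi_0)$. A map $f:E\to F$ is called
{\it narrow} if the image of every fibre under $u\circ f$ has diameter less than
$1/2$. A fibre has diameter at most $\pi R_j$, and $u$ is
$(1/S_{j+1})$-Lipschitz. Therefore
\begin{equation}\label{narrow}
 f\text{ is narrow whenever }\operatorname{Lip}f<\frac{S_{j+1}}{2\pi R_j}.
\end{equation}

Let $f$ be narrow and let $U=\{y\in B: |uf\sigma(y)|\le1/2\}$. For $y\in U$ the
map $vfe_y$ has no zero. After normalization it is a self-map of $\Sp^j$, whose
degree is a locally constant function on $U$. Let $U_+$ and $U_-$ be the subsets
where this degree is $+1$ and $-1$. Fix a map $\kappa$ from $F$ to a sphere
$\Sp^k$ which sends $\{|u|\ge1/2\}$ to the base point.

\begin{Definition}
The map $\Phi(f):B\to\Sp^k_+\vee\Sp^k_-$ sends $U_\pm$ to $\Sp^k_\pm$ by
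$\kappa f\sigma$, and all other points to the base point.
\end{Definition}

In Pontryagin--Thom terms, $\kappa f\sigma$ defines a framed submanifold of $B$.
The degree on the fibres divides it into disjoint parts, and $\Phi(f)$
represents the framed link formed by two of them. We call this the fibre link
of $f$.

\begin{Lemma}\label{inv}
The map $\Phi(f)$ represents an element of $\pi_d(\Sp^k\vee\Sp^k)$. This element
is invariant under homotopies through narrow maps, and it is trivial if $f$ is
constant.
\end{Lemma}

\begin{proof}
For a homotopy through narrow maps define $U$, $U_\pm$ and $\Phi$ in the same way
on $B\times[0,1]$. The sets $U_\pm$ are disjoint, compact and open in $U$. At a
frontier point of either of them we therefore have $|uf_t\sigma|=1/2$, and
$\kappa f_t\sigma$ takes the base point as its value. So $\Phi$ is continuous. If
$y\in\partial B$, or if $f_t$ is constant, then $f_te_y$ is constant, and
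$(y,t)$ lies in neither $U_+$ nor $U_-$.
\end{proof}

We now realize all fibre links. Let $E$ have the axes
\begin{equation}\label{axes}
   R_i=S_i\quad(i\le j),\qquad R_i=S_n\quad(j<i\le m).
\end{equation}
We use two choices of $\kappa$. In each there is a pointed complex $Z$, and a
Lipschitz map $g:B\to Z$ which sends $\{|y|\ge1/2\}$ to the base point gives a map
$f_g:E\to F$. We write $\xi=x/|x|$.

\smallskip
I. Let $k=n-j$ and $\kappa(v,u)=\kappa_0(u)$, where $\kappa_0$ collapses the part
$|u|\ge1/2$ of the unit $k$-ball to a point. Let $Z$ be the union of three copies
$D_+,D_-,D_0$ of the hemisphere $\{(t,u):t\ge0,\ t^2+|u|^2=1\}$ along their
boundary, with base point on this boundary. Let $\delta_+,\delta_-,\delta_0$ be the
self-maps of $\Sp^j$ which replace the first coordinate by itself, by its
negative and by its absolute value. Their degrees are $1$, $-1$ and $0$. Put
$$ f_g(x,y)=(t\,\delta_\epsilon(\xi),u)\qquad\text{if }g(y)=(t,u)\in D_\epsilon. $$

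II. Let $n=2$, $j=1$ and $S_0=S_1$, and regard $x$ and $v$ as complex numbers. Let
$k=2$, and let $\kappa$ collapse the complement of a disc in $\{|u|<1/2\}$ to a
point. Let $Z$ be the union of two copies $F_+,F_-$ of the unit sphere, joined at
the pole $u=-1$, which is the base point. Put
$$ f_g(x,y)=(v\,\xi^{\pm1},u)\qquad\text{if }g(y)=(v,u)\in F_\pm. $$

\begin{Lemma}\label{real}
In both cases:

(i) $f_g$ is narrow, and its Lipschitz constant has a bound which depends only
on $g$, $m$ and $n$;

(ii) $\Phi(f_g)=\psi\circ g$ for a homotopy equivalence $\psi:Z\to\Sp^k\vee\Sp^k$;

(iii) $g\mapsto f_g$ induces a homomorphism $\pi_d(Z)\to\pi_m(\Sp^n)$.
\end{Lemma}

\begin{proof}
The function $uf_g$ depends only on $y$, so $f_g$ is narrow. The map $f_g$ is
constant for $|y|\ge1/2$, and for $|y|\le 1/2$ the number $1/|x|$ is a Lipschitz
function of $y$. In case I the coordinate $v_i$ depends only on $x_i$ and $y$. In
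case II the coordinates $v_0,v_1,x_0,x_1$ have the same size. By \eqref{axes} the map
is triangular, with a constant depending on $g$. This proves (i).

In case I the map $\psi$ collapses $D_0$ and is $\kappa_0$ on $D_\pm$. In case II it
is $\kappa\vee\kappa$. This proves (ii).

A homotopy of $g$ gives a homotopy of $f_g$. If $g_1$ and $g_2$ are supported in
complementary half balls, then $f_{g_1}$ and $f_{g_2}$ are supported in
complementary hemispheres, and together they form $f_{g_1+g_2}$. This proves (iii).
\end{proof}

\begin{Theorem}\label{lower}
Let $m\ge n\ge2$. Suppose that $j=\max(1,n-2)$, or that $m=n$ and $1\le j<n$. Then
every $n$-dimensional ellipse $F$ satisfies
$$ K_m(F)\ge c\,S_{j+1}/S_j. $$
\end{Theorem}

\begin{proof}
We claim that the homomorphism of Lemma \ref{real}(iii) is not injective.

If $m=n$, use case I. Then $d=k$, the group $\pi_d(Z)$ is free or free abelian of
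rank two, and $\pi_n(\Sp^n)=\Z$.

If $m>n\ge3$, use case I with $j=n-2$. If $m>n=2$, use case II; by Lemma \ref{box}
we may assume $S_0=S_1$. In both situations $Z\simeq\Sp^2\vee\Sp^2$ and $d\ge2$. By
Hilton's theorem [Hi], $\pi_d(\Sp^2\vee\Sp^2)$ is a direct sum with one summand
$\pi_d(\Sp^{s+1})$ for each basic product of weight $s$ in two letters. Its rank
is at least two. Indeed, for $d=2,3$ the two products of weight one give infinite
cyclic summands, and for $d\ge4$ there are at least two basic products of weight
$d-1$. On the other hand $\pi_m(\Sp^n)$ has rank at most one [Se]. The claim follows.

Choose $g$ representing a nontrivial element of the kernel. The choice depends
only on $m$, $n$ and $j$. Then $f_g$ is null-homotopic and $C$-Lipschitz, and
$\Phi(f_g)$ is nontrivial. By Lemma \ref{inv} every null-homotopy of $f_g$ has a
stage which is not narrow. By \eqref{narrow} and \eqref{axes} the Lipschitz
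constant of this stage is at least $S_{j+1}/(2\pi S_j)$.
\end{proof}

Taking $S_0=\cdots=S_j=1$ and $S_{j+1}=\cdots=S_n=\lambda$ we obtain the lower bound
in (b).

\begin{Example}
Let $m=n=2$ and let $E=F$ have the axes $1,1,\lambda$. Cut $E$ into four bands by
circles of latitude. Map the first band from the south pole to the north pole with
winding number $1$, the second back with winding number $0$, the third up with
winding number $-1$, and the fourth back with winding number $0$. The degree is
zero, but the fibre link is the product of the two generators of
$\pi_1(\Sp^1\vee\Sp^1)$, suitably oriented. So during any null-homotopy some circle of
latitude, of length at most $2\pi$, is mapped to a set of diameter at least
$\lambda/2$.
\end{Example}

\section{the grid reduction}

If $m<n$, a map can be pushed off a point, but we have to push it off a box whose
sides are comparable with those of $\Pi(F)$. We use grids in the manner of
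Federer and Fleming [Fe,Fl]. They lie in the source, and there is one grid for
each axis of the target.

\begin{Theorem}\label{small}
If $m<n$ or $n=1$, then $K_m(F)\le C$.
\end{Theorem}

\begin{proof}
For $n=1$ lift the map to the line and contract it linearly. Let $m<n$. By Lemma
\ref{box} we may consider a map $f:\hat E\to\hat F$. After a bounded change of the
metrics and a rescaling, $f$ is $1$-Lipschitz and the sides $r_i$ of $\Pi(E)$ and
$s_1\le\cdots\le s_n$ of $\Pi(F)$ are integral powers of $2$. We use coordinates
$t_i\in[0,r_i]$ in the source and $u_j=\theta_j/\pi\in[0,1]$ in the target. Thus
$u_jf$ is $(1/s_j)$-Lipschitz. Fix a power $\varepsilon$ of $2$ with
$\varepsilon\sqrt m\,(2+n)\le1/12$, and put $\mu_j=\varepsilon s_j$.

\smallskip
I. The coordinate $t_i$ is called $j$-{\it long} if $r_i\ge\mu_j$. At a given point it
is called $j$-{\it frozen} if it is $j$-long and its value lies in $\mu_j\Z$. A
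$j$-frozen coordinate is $j'$-frozen for all $j'\le j$.

Consider the function on $\R$ which collapses each interval
$[(l-\frac14)\mu_j,(l+\frac14)\mu_j]$, $l\in\Z$, to its midpoint and is affine in
between. Applying it to all $j$-long coordinates we get a self-map $\rho_j$ of
$\hat E$. This map is $2$-homotopic to the identity and moves points by at most
$\sqrt m\,\mu_j$. For $z\in\hat E$ put
$$ z_n=z,\qquad z_{j-1}=\rho_j(z_j)\quad(j=n,\dots,1). $$
Then $z_0$ is within $n\sqrt m\,\mu_j$ of $z_j$.

Let $A_j\subset\hat E$ be the set of points at which exactly $n-j$ coordinates are
$j$-frozen and every other $j$-long coordinate has distance at least $\mu_j/4$ from
$\mu_j\Z$. We claim that for every $z$ there is a $j\ge1$ with $z_j\in A_j$.

Suppose not, and suppose that $z_j$ has at least $n-j$ coordinates which are
$j$-frozen; for $j=n$ this is empty. The map $\rho_j$ leaves these coordinates
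unchanged. If their number is exactly $n-j$, then it freezes a further one,
because $z_j\notin A_j$. In any case $z_{j-1}$ has at least $n-j+1$ coordinates which
are $j$-frozen. By induction $z_0$ has $n$ coordinates which are $1$-frozen. This
contradicts $m<n$.

\smallskip
II. On each sheet $A_j$ is a union of boxes of diameter at most $\sqrt m\,\mu_j$, at
mutual distance at least $\mu_j/4$. Such a box either meets the boundary of the
sheet or has distance at least $\mu_j/4$ from it. Hence the components of $A_j$ have
diameter at most $2\sqrt m\,\mu_j$ and mutual distance at least $\mu_j/4$.

Choose a point $a$ in each component. Put $h_j=1$ on the component if
$u_jf(a)\ge1/2$, and $h_j=-1$ otherwise. This function is $(8/\mu_j)$-Lipschitz.
Extend it with the same constant to $h_j:\hat E\to[-1,1]$. For $0\le\tau\le1$ let
$f_\tau(z)$ be the point on the sheet of $f(z_0)$ with the coordinates
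$$ u_j+\tfrac{\tau}{2}\,h_j(z_j)\min(u_j,1-u_j),\qquad\text{where }u_j=u_jf(z_0). $$
The values $0$ and $1$ are unchanged, so $f_\tau$ is a well defined continuous map to
$\hat F$. Its $j$-th coordinate is $(C/s_j)$-Lipschitz. So $f_\tau$ is a $C$-homotopy,
and $f_0=f\rho_1\cdots\rho_n$ is $C$-homotopic to $f$.

Given $z$, choose $j$ with $z_j\in A_j$. If $h_j(z_j)=1$, then $u_jf(z_0)\ge5/12$ by the
choice of $\varepsilon$, and so $u_jf_1(z)\ge5/8$. If $h_j(z_j)=-1$, then likewise
$u_jf_1(z)\le3/8$. Now deform the identity of $[0,1]$ linearly to the function which is
$0$ on $[0,3/8]$, $1$ on $[5/8,1]$ and affine in between, and apply this deformation
to every $u_j$. It takes $f_1$ by a $C$-homotopy to a map into the boundary of
$\Pi(F)$. Finally we contract this map linearly in one sheet.
\end{proof}

For the upper bound in (b) we need Manin's shadowing principle, with target
$\Sp^n$. The minimal model $\mathcal M$ of $\Sp^n$ has a closed generator $\mathsf a$
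of degree $n$ and, for even $n$, a second generator $\mathsf b$ with
$d\mathsf b=\mathsf a^2$. A map $H$ to $\Sp^n$ defines the homomorphism $H^\#$ with
$H^\#\mathsf a=H^*\mathrm{vol}$ and $H^\#\mathsf b=0$. Maps and forms on a
complex are smooth on each simplex.

\smallskip\noindent
{\bf Fact} [Ma, \S4]. Let $(X,A)$ be a finite simplicial pair, with the standard metric on
each simplex, and let $H:X\to\Sp^n$ be $1$-Lipschitz on $A$. Let
$\varphi:\mathcal M\to\Omega^*(X)$ be a homomorphism of differential graded algebras
which agrees with $H^\#$ on $A$, is homotopic to $H^\#$ relative to $A$, and sends the
generators to forms of supremum norm at most $1$. Then $H$ is homotopic relative to
$A$ to a $C$-Lipschitz map, where $C$ depends only on $n$ and $\dim X$.
\smallskip

The algebraic null-homotopy below is of the kind used in [CDMW], [CMW] and [Ma]. We
run it slowly, so that the isoperimetric constants of $E$ do not enter.

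\begin{Theorem}\label{upper}
If $m\ge n\ge2$, then $K_m(F)\le C\,S_n/S_1$.
\end{Theorem}

\begin{proof}
The space $\hat F$ is bilipschitz to a round sphere with distortion $CS_n/S_1$. By
Lemma \ref{box} and rescaling it suffices to show that a null-homotopic
$\varepsilon$-Lipschitz map $f:\hat E\to\Sp^n$ is $C$-homotopic to a constant, for
one small $\varepsilon=\varepsilon(m,n)$. Two $C$-Lipschitz maps to $\Sp^n$ at distance at
most $1$ are $C$-homotopic, by normalized linear interpolation.

If the shortest side of $\Pi(E)$ is at most $1$, then $f$ is within $\varepsilon$ of its
composite with the projection onto the face $\theta_1=0$. This face is convex, and we
are done.

Otherwise we may take the sides to be integers. Subdividing the unit cubes
barycentrically, we replace $\hat E$ by a $C$-bilipschitz simplicial complex $X$. We
also replace $f$ by the normalized linear interpolation of its values at the
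vertices. For small $\varepsilon$ it is then $1$-Lipschitz, and $\omega=f^*\mathrm{vol}$
has norm at most $1/2$.

Choose $H:X\times[0,1]\to\Sp^n$, smooth on each prism, which is constant at $\tau=0$
and equals $f$ at $\tau=1$. Put $A=X\times\{0,1\}$. As $f$ is null-homotopic, we have
$\omega=d\alpha$. For even $n$ the closed form $\alpha\wedge\omega$ is exact as well: for
$m=2n-1$ because the Hopf invariant vanishes, and otherwise because
$H^{2n-1}(X;\R)=0$. Write $\alpha\wedge\omega=d\beta$. Then
$$ \varphi(\mathsf a)=d(\tau\alpha),\qquad
   \varphi(\mathsf b)=-2\tau\,d\tau\wedge\beta $$
defines a homomorphism which agrees with $H^\#$ on $A$. For odd $n$ everything
concerning $\mathsf b$ is to be omitted.

Since $H^n(X\times[0,1],A;\R)\cong H^{n-1}(X;\R)=0$, we have
$H^*\mathrm{vol}-\varphi(\mathsf a)=d\gamma$ with $\gamma|_A=0$. The form
$$ \zeta=\varphi(\mathsf b)+2\gamma\wedge\varphi(\mathsf a)+\gamma\wedge d\gamma $$
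vanishes on $A$, and $d\zeta=(H^*\mathrm{vol})^2=0$. Its class lies in
$H^{2n-1}(X\times[0,1],A;\R)\cong H^{2n-2}(X;\R)$, and it can be made zero by adding a
closed form to $\beta$. So let $\zeta=d\eta$ with $\eta|_A=0$. With a further parameter
$s\in[0,1]$, the formulas
\begin{align*}
 \mathsf a&\mapsto\varphi(\mathsf a)+d(s\gamma),\\
 \mathsf b&\mapsto\varphi(\mathsf b)+2s\,\gamma\wedge\varphi(\mathsf a)
            +s^2\gamma\wedge d\gamma-d(s\eta)
\end{align*}
give a homotopy from $\varphi$ to $H^\#$ relative to $A$.

Now stretch the $\tau$-interval to an integral length $T$, and triangulate each of
the $T$ layers in the standard way. Then $|d\tau|=1/T$. So for $\varepsilon$ small and
$T$ large, $\varphi(\mathsf a)$ and $\varphi(\mathsf b)$ have norm at most $1$ in the
standard metric. The Fact gives a $C$-Lipschitz null-homotopy, with $C$ independent
of $X$ and $T$.
\end{proof}

This completes the proof of (a) and (b). In two cases Theorems \ref{lower} and
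\ref{upper} say more.

\begin{Corollary}
(i) If $n=2$ and $m\ge2$, then $cS_2/S_1\le K_m(F)\le CS_2/S_1$.

(ii) For $n\ge2$, the function $K_n(F)$ is bounded on a family of $n$-dimensional
ellipses if and only if $S_n/S_1$ is bounded on it.
\end{Corollary}

\section{Whitehead products on an ellipse}

Let $m\ge2$ and let $Y=\Sp^{k_1}\vee\cdots\vee\Sp^{k_r}$, where all $k_i\ge2$, with
inclusions $\iota_i$. Constants may now depend on $Y$. Put $d_i=k_i-1$.

We recall some classical facts from [Bo,Sa], [Sa] and [Hi]. The algebra
$H_*(\Omega Y;\R)$ is the tensor algebra $\mathcal T$ on generators $X_i$ of degree
$d_i$. Let $\mathcal L\subset\mathcal T$ be the graded Lie algebra which they generate.
The Hurewicz map $h:\pi_m(Y)\to\mathcal T_{m-1}$ has finite kernel, its image is a
lattice in $\mathcal L_{m-1}$, and it takes Whitehead products to graded commutators
up to sign. We write $h_s$ for its component of weight $s$.

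For a word $w=(i_1,\dots,i_s)$ put
$$ \iota_w=[\iota_{i_1},[\iota_{i_2},\cdots[\iota_{i_{s-1}},\iota_{i_s}]\cdots]], $$
and let $X_w\in\mathcal L$ be the same bracket of the $X_i$. The $X_w$ span
$\mathcal L$. If $d_{i_1}+\cdots+d_{i_s}=m-1$, define
$$ b_t=m-d_{i_1}-\cdots-d_{i_t},\qquad
   N_E(w)=R_1\cdots R_m\cdot R_{b_1}\cdots R_{b_{s-1}}. $$

\begin{Definition}
For $\ell\in\mathcal L_{m-1}$ let $\|\ell\|_E$ be the minimum of
$\max_w|c_w|/N_E(w)$ over all expressions $\ell=\sum c_wX_w$.
\end{Definition}

We compute $h$ by Chen's transport. Embed the spheres of $Y$ in mutually orthogonal
subspaces of a Euclidean space, and let $U$ be a small open neighbourhood which
deformation retracts onto $Y$. On $\Sp^{k_i}$ choose a $k_i$-form of integral $1$
supported away from the base point, and pull it back by nearest point projection. We
get closed forms $\omega_i$ on $U$, all of whose products vanish.

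Let $B$ be a cube. In $\Omega^*(B)\otimes\mathcal T$, with the Koszul sign rule, the
elements $a\otimes X$ with $\deg a=\deg X$ span a subalgebra. Those with
$X\in\mathcal L$ span an ordinary nilpotent Lie algebra $\mathfrak g$. For a piecewise
smooth family of paths $\gamma:B\times[0,1]\to U$ put
$$ A(t)=\sum_i(\partial_t\lrcorner\,\gamma^*\omega_i)|_{B\times\{t\}}\otimes X_i
   \in\mathfrak g. $$
Solve $G'=GA$ with $G(0)=1$, and put $G(\gamma)=G(1)\in\exp\mathfrak g$. Then $G$ takes
products and inverses of paths to products and inverses. By Chen's theorem [Ch],
integration of $G$ over cycles of based loops induces the identification
$H_*(\Omega Y;\R)=\mathcal T$, up to signs which depend only on the number of
occurrences of each letter. Such signs preserve $\mathcal L$ and $\|\cdot\|_E$, and we
suppress them.

\begin{Lemma}\label{estimate}
If $f:E\to U$ is smooth and $|f^*\omega_i|\le C$ for all $i$, then $\|h(f)\|_E\le C$.
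\end{Lemma}

\begin{proof}
We use the spherical coordinates of \S2, now with $\theta_1\in\R/2\pi\Z$ and one
sheet. Let $B=[0,\pi]^{m-1}$ have the coordinates $\theta=(\theta_2,\dots,\theta_m)$.
Let $p_\theta$ be the path which starts with all angles zero and raises the angles of
index $m,m-1,\dots,2$, in this order, to the values given by $\theta$. Let $l_\theta$ be
the loop at its end point along which $\theta_1$ makes one turn. For $N\ge0$ put
$\gamma^N_\theta=p_\theta\,l_\theta^N\,p_\theta^{-1}$.

On $\partial B$ the loop $l_\theta$ is constant, so $\gamma^N-\gamma^0$ is a cycle in
$\Omega E$. The loops $l_\theta$ sweep out $E$ once, and the paths $p_\theta$ stay in a
hypersurface. Hence this cycle is $N$ times a fixed generator of $H_{m-1}(\Omega E)$.
Put $g=G(fp)$ and $W=g\,(\log G(fl))\,g^{-1}$. Then $G(f\gamma^N)=\exp(NW)$, and so
$N\,h(f)=\int_B\exp(NW)$ for all $N$. Both sides are polynomials in $N$. Their linear
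terms give
\begin{equation}\label{formula}
   h(f)=\int_BW.
\end{equation}

For a form $a=\sum a_Id\theta_I$ on $B$ put
$|a|_R=\max_I\sup|a_I|/\prod_{l\in I}R_l$. Then $|a\wedge a'|_R\le C|a|_R|a'|_R$. On
the part of $p_\theta$ where the $j$-th angle moves, write $A=\sum_ia_{ij}\otimes X_i$.
The angles of index less than $j$ are zero there, so $a_{ij}$ involves only the
$d\theta_l$ with $l>j$. By \eqref{speed} we have $|a_{ij}|_R\le CR_j$. In the same way
the coefficients of $A$ along $l_\theta$ have norm at most $CR_1$. It follows that
$$ \log G(fl)=\sum_vc_v\otimes X_v,\qquad |c_v|_R\le CR_1^{|v|}, $$
where $|v|\ge1$ is the length of the word $v$.

Conjugation by $g$ is the sum over $e\ge0$ of the integrals of
$\operatorname{ad}A(t_1)\cdots\operatorname{ad}A(t_e)$ over $t_1<\cdots<t_e$. Hence $W$ is
a sum of boundedly many integrals of terms
$$ \pm\,a_{i_1j_1}\wedge\cdots\wedge a_{i_ej_e}\wedge c_v\otimes X_w,\qquad
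   w=(i_1,\dots,i_e,v),\quad j_1\ge\cdots\ge j_e. $$
The first $t$ factors involve only the $m-j_t$ differentials $d\theta_l$ with $l>j_t$.
In a nonzero term we therefore have $d_{i_1}+\cdots+d_{i_t}\le m-j_t$, that is,
$j_t\le b_t$. The contribution of this term to \eqref{formula} is $X_w$ times a number of
absolute value at most
$$ C\,R_2\cdots R_m\cdot R_{b_1}\cdots R_{b_e}\cdot R_1^{|v|}\le C\,N_E(w). \qedhere $$
\end{proof}

For the converse we iterate the linked tubes of [Gu 1] and [Gu 2].

\begin{Lemma}\label{construct}
If $R_1\ge1$ and $\|h(\alpha)\|_E\le1$, then $\alpha\in\pi_m(Y)$ contains a
$C$-Lipschitz map $E\to Y$.
\end{Lemma}

\begin{proof}
We may round $R_1,\dots,R_m$ up to integers. Call a class {\it good} if it contains a
$C$-Lipschitz map which sends both poles $x_m=\pm1$ to the base point.

The reflection in $x_0$ is an isometry. The triangular map
$(x',x_m)\mapsto(2x_mx',2x_m^2-1)$ has degree $\pm1$ on each hemisphere, and sends the
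equator and the poles to poles. So negatives and sums of good classes are good, with a
larger constant; we shall form only boundedly many sums. Any fixed class is good, as
one sees by using a map of $x_1,\dots,x_m$ supported in a small cube around
$(1,0,\dots,0)$.

We prove by induction on the length of $w$ that $a\iota_w$ is good for all integers $a$
with $|a|\le N_E(w)$. For length one, divide the small cube into
$R_1\times\cdots\times R_m$ equal boxes, and put a standard map of degree $\pm1$ on $|a|$
of them.

Now let $w=(i,w')$ and $b=m-d_i$. Let $E'$ be the ellipse with axes $R_0,\dots,R_b$, and
put $M=R_b\cdots R_m$. Then $N_E(w)=M\,N_{E'}(w')$. Write $x=(x',z)$ with
$z=(x_b,\dots,x_m)\in\R^{k_i}$. Let $\beta$ be a good class for $E'$ and let $e$ be an
integer with $|e|\le M$.

On $\{|z|\le1/\sqrt2\}$ take a map of $z$ to $\Sp^{k_i}$ of degree $e$, built from boxes
as before. On $\{|z|\ge1/\sqrt2\}$ write $|z|=\cos\psi$, and compose a good
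representative of $\beta$ with
$$ (x',z)\longmapsto\Big(\frac{\sin4\psi}{\sin\psi}\,x',\ \cos4\psi\Big)\in E'. $$
The two functions of $\psi$ are polynomials in $|z|$, so this map is triangular. The
two pieces form a $C$-Lipschitz map, which is the usual representative of the Whitehead
product $\pm[e\iota_i,\beta]$. So this product is good. Writing $a=Ma'+e$ with
$|a'|\le N_{E'}(w')$ and $|e|<M$, we have
$a\iota_w=[M\iota_i,a'\iota_{w'}]+[e\iota_i,\iota_{w'}]$. The induction is complete.

Finally write $h(\alpha)=\sum c_wh(\iota_w)$ with $|c_w|\le N_E(w)$, and round each $c_w$
towards zero to an integer $a_w$. The class $\alpha-\sum a_w\iota_w$ has bounded image
under $h$. So it belongs to a finite set which is independent of $E$, and it is good.
\end{proof}

\begin{Theorem}\label{sharp}
Let $0\ne\alpha\in\pi_m(Y)$ and put
$$ \Lambda=\max\Big\{\frac1{R_1},\ \max_{s}\|h_s(\alpha)\|_E^{1/(m+s-1)}\Big\}. $$
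The least Lipschitz constant of a map $E\to Y$ in the class $\alpha$ lies between
$c\Lambda$ and $C\Lambda$.
\end{Theorem}

\begin{proof}
We have $\|h(\alpha)\|_E=\max_s\|h_s(\alpha)\|_E$. Scaling $E$ by a factor divides both
$\Lambda$ and the least Lipschitz constant by this factor. For $\Lambda=1$ the upper
bound is Lemma \ref{construct}.

Conversely, let $f\in\alpha$ be $1$-Lipschitz. We smooth it inside $U$, and Lemma
\ref{estimate} gives $\|h(\alpha)\|_E\le C$. The self-map
$x\mapsto(0,\sqrt{x_0^2+x_1^2},x_2,\dots,x_m)$ of $E$ is not surjective and moves points by
at most $\pi R_1$. Sufficiently close maps to $Y$ are homotopic, and $\alpha\ne0$, so
$R_1\ge c$. Hence $\Lambda\le C$.
\end{proof}

\begin{Example}
Let $Y=\Sp^2\vee\Sp^2\vee\Sp^3\vee\Sp^3$ and $m=7$. The part of $\mathcal L_6$ in which
each letter occurs once has as a basis the six $X_w$ with last letter $4$. For these
words $N_E(w)/(R_1\cdots R_7)$ equals
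\begin{gather*}
 R_6R_5R_3\ \text{ for }1234,\ 2134;\qquad R_6R_4R_3\ \text{ for }1324,\ 2314;\\
 R_5R_4R_3\ \text{ for }3124,\ 3214.
\end{gather*}
Every other $X_w$ in this part is a combination of basis elements with equal or larger
$N_E$. So for $L\ge C/R_1$ the largest values of the six coefficients on $L$-Lipschitz
maps are comparable with $L^{10}N_E(w)$. Thus three different orders of magnitude occur
among Whitehead products of the same four spheres.
\end{Example}

For a smooth map $\phi$ let $\operatorname{Dil}_k\phi$ be the supremum of the norm of
$\Lambda^kd\phi$. The following inequality, and its deduction, are due to Guth for
$s=2,3$; see [Gu 1] and [Gu 2].

\begin{Corollary}
Let $2\le k\le k_1\le\cdots\le k_s$ with $\sum(k_i-1)=m-1$, and let the $b_t$ belong to the
word $w=(1,\dots,s)$. A smooth map $\phi:E\to F$ between $m$-dimensional ellipses
satisfies
$$ (\operatorname{Dil}_k\phi)^{(m+s-1)/k}\ \ge\ c\,|\deg\phi|\,
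   \prod_{i=1}^m\frac{S_i}{R_i}\ \prod_{t=1}^{s-1}\frac{S_{b_t}}{R_{b_t}}. $$
\end{Corollary}

\begin{proof}
We may assume $\deg\phi\ne0$, and rescale so that $S_1=1$ and
$\operatorname{Dil}_k\phi=1$. Then $\operatorname{Dil}_l\phi\le1$ for $l\ge k$. Lemma
\ref{construct} gives a smooth $C$-Lipschitz map $f:F\to U$ in the class
$\lfloor N_F(w)\rfloor\iota_w$, and Lemma \ref{estimate} applies to $f\phi$. Among its
permutations the word $w$ maximizes every $b_t$, and hence $N_E$. Since $X_w\ne0$, we get
$|\deg\phi|\,N_F(w)\le CN_E(w)$.
\end{proof}

Theorem \ref{sharp} concerns a target of fixed shape. For null-homotopies in a variable
target we have found the worst case for each value of $S_n/S_1$, but for $m\ge n\ge3$ we
have not found the order of $K_m(F)$ for every individual $F$. For $m=n$ it lies between
the largest of the ratios $S_{j+1}/S_j$, $1\le j<n$, and their product.

\begin{thebibliography}{CDMW}

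\bibitem[Be]{Be} A. Berdnikov, {\it Lipschitz homotopies of mappings from 3-sphere to
2-sphere}, arXiv:1811.02606.

\bibitem[Be,Ma]{BeMa} A. Berdnikov and F. Manin, {\it Scalable spaces}, Invent. Math.
{\bf 229} (2022).

\bibitem[Bo,Sa]{BoSa} R. Bott and H. Samelson, {\it On the Pontryagin product in spaces of
paths}, Comment. Math. Helv. {\bf 27} (1953).

\bibitem[CDMW]{CDMW} G. Chambers, D. Dotterrer, F. Manin and S. Weinberger, {\it
Quantitative null-cobordism}, J. Amer. Math. Soc. {\bf 31} (2018).

\bibitem[CMW]{CMW} G. Chambers, F. Manin and S. Weinberger, {\it Quantitative nullhomotopy
and rational homotopy type}, Geom. Funct. Anal. {\bf 28} (2018).

\bibitem[Ch]{Ch} K.-T. Chen, {\it Iterated path integrals}, Bull. Amer. Math. Soc.
{\bf 83} (1977).

\bibitem[Fe,Fl]{FeFl} H. Federer and W. Fleming, {\it Normal and integral currents}, Ann. of
Math. {\bf 72} (1960).

\bibitem[Gr]{Gr} M. Gromov, {\it Homotopical effects of dilatation}, J. Differential Geom.
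{\bf 13} (1978).

\bibitem[Gu 1]{Gu1} L. Guth, {\it Isoperimetric inequalities and rational homotopy
invariants}, arXiv:0802.3550.

\bibitem[Gu 2]{Gu2} L. Guth, {\it Directional isoperimetric inequalities and rational homotopy
invariants}, arXiv:0802.3549.

\bibitem[Gu 3]{Gu3} L. Guth, {\it Recent progress in quantitative topology}, Surveys in
Differential Geometry {\bf 22} (2017), 191--216.

\bibitem[Hi]{Hi} P. Hilton, {\it On the homotopy groups of the union of spheres}, J. London
Math. Soc. {\bf 30} (1955).

\bibitem[Ma]{Ma} F. Manin, {\it Plato's cave and differential forms}, Geom. Topol. {\bf 23}
(2019), 3141--3202.

\bibitem[Sa]{Sa} H. Samelson, {\it A connection between the Whitehead and the Pontryagin
product}, Amer. J. Math. {\bf 75} (1953).

\bibitem[Se]{Se} J.-P. Serre, {\it Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math.
{\bf 54} (1951).

\end{thebibliography}

\end{document}
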